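\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\cost}{cost}

\title{The Size of the Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cells of the Dressian $\Dr(k,n)$ correspond to the regular matroid subdivisions of a hypersimplex. Pendavingh conjectured that the cells coming from sparse paving matroids have the largest dimension and dominate the count. For $3\le k\le n/2$, we prove that the first statement holds asymptotically if and only if $k\to\infty$. We also prove that the logarithm of the number of cells has order $\frac1n\binom nk$ once $k$ exceeds a fixed power of $\log n$, which closes a gap of order $(\log n)^2$. In a wide range of ranks, however, the sparse paving cells do not dominate, even on a logarithmic scale. The upper bounds come from restricting a subdivision to a family of octahedral faces on which the Pl\"ucker relations become tropically linear.
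\end{abstract}

\maketitle

\section*{Introduction}

A $k$-dimensional linear subspace of $n$-space over a valued field leaves a combinatorial trace, the vector $\mu$ of valuations of its Pl\"ucker coordinates. If no coordinate vanishes, then $\mu$ is a real function on $\binom{[n]}k$, and for every $(k-2)$-set $K$ and all distinct $a,b,c,d\notin K$ the minimum
\begin{equation}\label{eq:three-term}
\min\{\mu(Kab)+\mu(Kcd),\ \mu(Kac)+\mu(Kbd),\ \mu(Kad)+\mu(Kbc)\}
\end{equation}
is attained at least twice. Here $Kab$ stands for $K\cup\{a,b\}$. The set of all functions with this property is the \emph{Dressian} $\Dr(k,n)$. Its points are the valuations of the uniform matroid in the sense of Dress and Wenzel \cite{DW}. By a theorem of Speyer \cite{Speyer}, they are also the height functions that subdivide the hypersimplex $\Delta_{n,k}$ into matroid polytopes. The Dressian is a fan with one cell for each such subdivision \cite{OPS}. We write $\#\Dr(k,n)$ for the number of cells.

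In rank $2$, the Dressian is the space of phylogenetic trees \cite{SS}. In higher rank it is much larger than the tropicalized Grassmannian, and two basic questions arise:
\begin{itemize}
\item What is the dimension of $\Dr(k,n)$?
\item How many cells does it have?
\end{itemize}
By duality we may assume that $3\le k\le n/2$, and we do so throughout. We put $N=\binom nk$.

The standard lower bounds come from sparse paving matroids. These correspond to the stable sets of the Johnson graph $J(n,k)$, the edge graph of $\Delta_{n,k}$. Each stable set gives a cell whose dimension, modulo the $n$-dimensional lineality space, is the size of the set. Let $\alpha(n,k)$ be the largest size of a stable set, and let $s(n,k)$ be the number of stable sets. One has $N/n\le\alpha(n,k)\le N/(n-k+1)$.

Herrmann, Jensen, Joswig, and Sturmfels \cite{HJJS} showed that $\dim\Dr(3,n)$ has order $n^2$. Joswig and Schr\"oter \cite{JS} obtained the order $n^{k-1}$ in every fixed rank. The best general bounds that we know of are those of Pendavingh \cite{Pendavingh}:
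\[
\frac Nn\le\dim\Dr(k,n)\le\frac{3N}{n-k+3},
\qquad
\frac Nn\le\log\#\Dr(k,n)\le O\Big(\frac{N(\log n)^2}{n}\Big),
\]
where $\log$ is the binary logarithm. In the introduction of that paper, he conjectures that the valuations obtained from sparse paving matroids have maximal dimension and dominate the count. The purpose of this paper is to decide how much of this is true. Our first result confirms the statement on the dimension asymptotically when the rank grows.

\begin{introtheorem}[Theorem \ref{thm:dimension}]\label{thm:A}
We have
\[
\alpha(n,k)\le\dim\Dr(k,n)\le\Big(1+\frac{11}k+O\Big(\Big(\frac{\log n}n\Big)^{1/3}\Big)\Big)\,\alpha(n,k).
\]
In particular, $\dim\Dr(k,n)\sim N/n$ if $k\to\infty$ and $k=o(n)$.
\end{introtheorem}

In every fixed rank, on the other hand, the statement fails by a constant factor.

\begin{introtheorem}[Theorem \ref{thm:fixed}]\label{thm:B}
For each fixed $k\ge3$ there is an $\varepsilon_k>0$ such that
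\[
1+\varepsilon_k-o(1)\le\frac{\dim\Dr(k,n)}{\alpha(n,k)}\le1+\frac{24}{7(k+1)}+o(1).
\]
In rank $3$, the dimension lies between $(\frac4{21}-o(1))n^2$ and $(\frac7{24}+o(1))n^2$.
\end{introtheorem}

The earlier constants in rank $3$ were $\frac16$ and $\frac12$. Together, Theorems \ref{thm:A} and \ref{thm:B} say that $\dim\Dr(k,n)\sim\alpha(n,k)$ if and only if $k\to\infty$.

For the number of cells, we show that the lower bound has the right order in all but the smallest ranks.

\begin{introtheorem}[Theorem \ref{thm:count}]\label{thm:C}
We have $\log\#\Dr(k,n)=O(N\log n/n)$. If $k\ge(\log n)^{18}$, then
\[
\frac Nn\le\log\#\Dr(k,n)\le(5+o(1))\,\frac N{n-k+1}.
\]
\end{introtheorem}

Summing over $k$, the hypersimplices in $\R^n$ have $2^{\Theta(2^n/n^{3/2})}$ regular matroid subdivisions. Up to the constant in the exponent, this equals the number of matroids on $[n]$, as determined by Bansal, Pendavingh, and van der Pol \cite{BPP}. Nevertheless, the sparse paving cells need not dominate.

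\begin{introtheorem}[Theorem \ref{thm:more}]\label{thm:D}
If $n$ is large and $(\log n)^{18}\le k\le n/200$, then $\#\Dr(k,n)\ge s(n,k)^{1.003}$.
\end{introtheorem}

Our use of octahedral faces has a parallel in the work of Gross, K\"uhn, and Luber \cite{GKL}. They show that new edges in a subdivision of any polytope can be detected on certain small faces, the \emph{distance-$2$ witnesses}. In minuscule types this reduces questions about matroidal subdivisions to one quadratic relation on each witness. For the hypersimplex, the witnesses are the octahedral faces and one recovers Speyer's theorem.

We select among these octahedral faces. We fix a set $G$ of vertices of $\Delta_{n,k}$ on which every cell has only $o(N/n)$ degrees of freedom, and we use octahedra that have a facet in $G$. Once the heights on $G$ are regarded as coefficients, the relation on such an octahedron is tropically linear. This turns the dimension into a question about colorings without rainbow triangles, and the number of cells into a question about tropical linear systems.

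Several ingredients come from elsewhere. Bounds in rank $2$ were lifted to higher rank in \cite{HJJS,Pendavingh}. The linearization is modeled on the tropical incidence relations \cite{BEZ}, which are linear in each of their two arguments. The plan of describing an object by a nearly stable set and a small amount of further data follows \cite{BPP,PP}, and it relies on the method of Kleitman and Winston \cite{KW}. The halving in Section \ref{sec:systems} imitates Bor\r{u}vka's spanning tree algorithm. The nested designs behind Theorem \ref{thm:B} were used by Dukes \cite{Dukes} to construct large generalized laminar families.

\subsection*{Further directions}
Our results leave the following questions open.
\begin{itemize}
\item Does $\dim\Dr(k,n)/\alpha(n,k)$ converge for fixed $k$? If so, what is the limit for $k=3$?
\item Does Theorem \ref{thm:D} extend to $k=\lfloor n/2\rfloor$? There the known bounds on $\log s(n,k)$ differ by a factor of $2$, which is more than our construction gains. We also do not determine the order of $\log\#\Dr(k,n)$ for unbounded $k$ below $(\log n)^{18}$.
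\item The criterion of \cite{GKL} applies to non-regular subdivisions as well. Does Theorem \ref{thm:C} remain true if these are counted?
\end{itemize}

\section{Background on Dressians}

In this section we fix notation and collect standard facts. Throughout, we write
\[
N=\binom nk,\qquad m=n-k+2,\qquad \ell=\log n.
\]
We assume that $n$ is large. All asymptotic estimates are for $n\to\infty$, and they are uniform in $k$ unless $k$ is said to be fixed. We will often use that $m-1>n/2$ and that
\begin{equation}\label{eq:binomials}
\binom n{k-1}=\frac{kN}{m-1},\qquad \binom n{k-2}\binom m2=\binom k2N.
\end{equation}

\subsection{Octahedra and Cells}
The six sets in \eqref{eq:three-term} are the vertices of a face of $\Delta_{n,k}$, the \emph{octahedron} $O(K;a,b,c,d)$. Its three \emph{diagonals} are its pairs of opposite vertices, such as $\{Kab,Kcd\}$. The \emph{weight} of a diagonal is the sum of the two values of $\mu$ on it. The \emph{type} of $\mu\in\Dr(k,n)$ on an octahedron is the set of diagonals of minimal weight. It has two or three elements.

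A \emph{cell} of $\Dr(k,n)$ consists of all points with prescribed types on all octahedra, provided there is such a point. Cells are relatively open polyhedral cones. Two points lie in the same cell if and only if they induce the same subdivision \cite{OPS}, but our proofs use only the description by types. Dimensions include the lineality space.

\subsection{Links and Trees}
The cells of $\Dr(2,m)$ correspond to trees with $m$ labeled leaves and no vertex of degree $2$, and each has dimension at most $2m-3$ \cite{SS}. The diagonal $\{ab,cd\}$ fails to have minimal weight precisely when some edge of the tree separates $a,b$ from $c,d$. In that case we write $ab|cd$. Every such tree is a contraction of one of the $(2m-5)!!$ trivalent trees, so $\#\Dr(2,m)\le(4m)^m$.

The \emph{link} of a $(k-2)$-set $K$ is the collection of $k$-sets containing $K$. We identify it with the edge set of the complete graph on $[n]\setminus K$. Restriction to a link maps each cell of $\Dr(k,n)$ into a single cell of $\Dr(2,m)$.

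\begin{lemma}\label{lem:five}
In rank $2$, the type on $\{a,b,c,d\}$ is determined by the types on the four quadruples in $\{a,b,c,d,s\}$ that contain $s$.
\end{lemma}
\begin{proof}
We claim that $ab|cd$ holds if and only if $ab|cs$ and $ab|ds$ both hold, or $cd|as$ and $cd|bs$ both hold. An edge separating $a,b$ from $c,d$ has $s$ on one of its sides, which gives one direction. Conversely, take edges showing $ab|cs$ and $ab|ds$. Their sides not containing $s$ intersect, so they are nested. The smaller one contains $a$ and $b$, but neither $c$ nor $d$.
\end{proof}

\subsection{Stable Sets}
Two $k$-sets are adjacent in $J(n,k)$ if they share $k-1$ elements. Every $(k-1)$-set lies in at most one member of a stable set. On the other hand, the $k$-sets with a given sum modulo $n$ form a stable set \cite{GS}. Hence
\begin{equation}\label{eq:alpha}
\frac Nn\le\alpha(n,k)\le\frac N{m-1}.
\end{equation}

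\begin{example}\label{ex:sparse}
Let $\cW$ be stable, and let $\mu$ be positive on $\cW$ and zero elsewhere. The members of $\cW$ in any octahedron lie on one diagonal, so $\mu\in\Dr(k,n)$. If $X\in\cW$, then no diagonal through $X$ has minimal weight. If $X\notin\cW$, take two adjacent sets at distance $2$ from $X$. One of them is not in $\cW$, and it forms a diagonal of weight $0$ with $X$. So the cell of $\mu$ determines $\cW$, and we recover the known bounds
\[
\dim\Dr(k,n)\ge\alpha(n,k),\qquad \#\Dr(k,n)\ge s(n,k)\ge2^{N/n}.
\]
\end{example}

\subsection{Sign Vectors}
Let $S(M,d)$ be the largest number of sign vectors, with entries in $\{-,0,+\}$, attained by at most $M$ linear forms on a real vector space of dimension at most $d$. The usual count of faces in a hyperplane arrangement gives $S(M,d)\le\sum_{i\le d}2^i\binom Mi$. This sum is at most $(2eM/d)^d$ if $d\le M$, and at most $3^d$ otherwise. We use the following consequence.

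\begin{lemma}\label{lem:signs}
Let $M\le n^{10}N$ and $d\ge N/n^2$. Then $S(M,d)\le2^{O(d\ell)}$, and a set of size $M$ has at most $2^{O(d\ell)}$ subsets of size at most $d$.
\end{lemma}

\section{Anchored Octahedra}\label{sec:anchors}

In this section we select the octahedra on which our upper bounds rest. A \emph{triangle} will always mean three distinct $k$-subsets of a common $(k+1)$-set. It has the form $\{Kxy,Kxz,Kyz\}$ for a unique $(k-2)$-set $K$.

For a family $\cK$ of $(k-2)$-sets, let $G(\cK)$ be the union of their links, and put
\[
\cost(\cK)=2m|\cK|.
\]
The projection of any cell to the coordinates in $G(\cK)$ spans a space of dimension at most $\cost(\cK)$, because each link contributes at most $2m-3$.

\begin{definition}
The family $\cK$ is \emph{anchoring} if for every triangle $\{Kxy,Kxz,Kyz\}$ there is an $s\notin Kxyz$ such that $Ksx$, $Ksy$, and $Ksz$ lie in $G(\cK)$. We then call $O(K;s,x,y,z)$ an \emph{anchored octahedron} of the triangle.
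\end{definition}

Each diagonal of an anchored octahedron joins a vertex of the triangle to a vertex in $G(\cK)$.

\begin{lemma}\label{lem:random}
Let $k\ge4$ and $0<p\le1$. Form $\cK_p$ by including each $(k-2)$-set independently with probability $q=p/\binom{k-2}2$.
\begin{enumerate}[label=(\alph*)]
\item The expectation of $\cost(\cK_p)$ is at most $48pN/n$.
\item For each $(k-2)$-set $K$ there are independent events $E_{xy}$, indexed by the pairs in $[n]\setminus K$, such that $E_{xy}$ has probability at least $p/2$ and implies $Kxy\in G(\cK_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\binom k2\le6\binom{k-2}2$. By \eqref{eq:binomials}, the expected cost $2mq\binom n{k-2}$ is therefore at most $24pN/(m-1)$, which proves (a).

Let $E_{xy}$ be the event that $\cK_p$ contains a set obtained from $K$ by removing two elements and adding $x$ and $y$. Different pairs $\{x,y\}$ involve disjoint collections of sets, so these events are independent. Each has probability $1-(1-q)^{\binom{k-2}2}\ge1-e^{-p}\ge p/2$.
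\end{proof}

\begin{proposition}\label{prop:anchor}
There is an anchoring family of cost $O\big((\ell/n)^{1/3}N/n\big)$.
\end{proposition}
\begin{proof}
For $k=3$, take the singletons $\{1\},\dots,\{5\}$. Every $4$-set misses one of these elements, which serves as $s$. The cost is $O(n)$.

For $k\ge4$, apply Lemma \ref{lem:random} with $p=6(\ln n/n)^{1/3}$. Call $K$ bad if some triangle in its link admits no element $s$ as in the definition. Since $m-3\ge n/3$, this has probability at most
\[
n^3(1-p^3/8)^{m-3}\le n^3e^{-p^3n/24}=n^{-6}\le q.
\]
Adding all bad sets to $\cK_p$ gives an anchoring family, and it at most doubles the expected cost.
\end{proof}

For the rest of the paper we fix such a family $\cK$, and we put $G=G(\cK)$. We also fix one anchored octahedron for each triangle $\tau$. For $X\in\tau$, let $X^\tau\in G$ be the vertex opposite to $X$ in this octahedron.

\begin{definition}
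Given $\mu\in\Dr(k,n)$, a vertex $X$ of a triangle $\tau$ is \emph{tight} in $\tau$ if the diagonal $\{X,X^\tau\}$ has minimal weight in the anchored octahedron of $\tau$.
\end{definition}

Tightness depends only on the cell of $\mu$, and every triangle has at least two tight vertices. For $\tau=\{X,Y,Z\}$, relation \eqref{eq:three-term} gives
\begin{equation}\label{eq:lower}
\mu(X)\ge\min\{\mu(Y)+\mu(Y^\tau),\ \mu(Z)+\mu(Z^\tau)\}-\mu(X^\tau),
\end{equation}
with equality if and only if $X$ is tight in $\tau$.

\section{Tropical Linear Systems with Three Terms}\label{sec:systems}

Lemma \ref{lem:signs} spends $O(\log n)$ bits on each real variable. We will eventually have about $N/n$ variables, and we can afford only a bounded number of bits for each. This section shows that such a bound holds for a special class of systems. It does not involve Dressians.

\begin{definition}
A \emph{system} in \emph{parameters} $t=(t_1,\dots,t_d)$ and \emph{unknowns} $x_1,\dots,x_u$ is a list of triples $(f_1,f_2,f_3)$ of linear forms, called \emph{relations}, of the following shape. The form $f_3$ depends only on $t$. Each of $f_1$ and $f_2$ is of the form $\varphi(t)$ or $x_i+\varphi(t)$.

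A \emph{solution} is a real point $(t,x)$ at which $\min\{f_1,f_2,f_3\}$ is attained at least twice in every relation. Its \emph{pattern} records, for each relation, which of the three forms attain the minimum.
\end{definition}

Let $T_M(d,u)$ be the largest number of patterns of a system with at most $M$ relations, at most $d$ parameters, and at most $u$ unknowns. Comparing the three forms in each relation gives
\begin{equation}\label{eq:trivial}
T_M(d,u)\le S(3M,d+u).
\end{equation}

\begin{theorem}\label{thm:halving}
Let $h$ be a positive integer, and put $d'=d+2M/h$. Then
\[
T_M(d,u)\le S(Mh,d')\cdot4^u\cdot T_M(d',u/2).
\]
\end{theorem}
\begin{proof}
There are at most $2M$ occurrences of unknowns in the system, so at most $2M/h$ unknowns occur more than $h$ times. We declare these to be parameters, and we again write $t$ for the vector of all parameters. To an occurrence $x_i+\varphi(t)$ of a remaining unknown we attach the \emph{threshold} $f_3(t)-\varphi(t)$, where $f_3$ is taken from the same relation.

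Consider a solution. We first record, for each unknown, the signs of all differences of its thresholds. These are at most $Mh$ linear forms in $t$, so there are at most $S(Mh,d')$ possible records.

Call a relation \emph{inner} for $x_i$ if $x_i$ occurs in it twice, and \emph{outer} if it occurs once. In each inner relation take the larger of the two thresholds, and let $a_i$ be the least of these values. Let $b_i$ be the largest threshold of $x_i$ in an outer relation. We put $a_i=\infty$ if there is no inner relation, and $b_i=-\infty$ if there is no outer one. With ties broken in a fixed order, the record tells us which linear forms in $t$ give $a_i$ and $b_i$, and from which relations they come.

We have $x_i\le a_i$, since otherwise $f_3$ would be the unique minimum of an inner relation. If $x_i<a_i$, then $f_3$ is not minimal in any inner relation for $x_i$, so the minimizers there are $f_1$ and $f_2$. We next record, for each $i$, which of the following four cases occurs.
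\begin{enumerate}
\item $x_i=a_i$.
\item $x_i<a_i$ and $x_i=b_i$.
\item $x_i<a_i$ and $x_i>b_i$.
\item $x_i<a_i$ and $x_i<b_i$.
\end{enumerate}
There are at most $4^u$ possibilities.

In cases (1) and (2), the unknown $x_i$ equals a known form in $t$. In case (3), the form containing $x_i$ exceeds $f_3$ in every outer relation, so the minimizers are the other two forms. We then know the minimizers of all relations containing $x_i$, and we discard these relations. In case (4), the form containing $x_i$ is smaller than $f_3$ in the relation that defines $b_i$. Hence $f_1=f_2$ in that relation. This is a known equation, either $x_i=\psi(t)$, or $x_i=x_j+\psi(t)$ with $j\ne i$.

Join $x_i$ to $x_j$ for each equation of the last kind. In a connected component of the resulting graph, every unknown equals one chosen unknown plus a known form in $t$. An isolated unknown either equals a known form in $t$ or no longer occurs. Substituting these expressions in the remaining relations gives a system with at most $u/2$ unknowns, and this system depends only on the two records. Our solution induces a solution of it. The pattern of the induced solution, together with the records, determines the original pattern.
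\end{proof}

\section{The Dimension}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Colorings Without Rainbow Triangles}
Let $g(n,k)$ be the largest number of colors in a coloring of $\binom{[n]}k$ in which no triangle receives three different colors. Equivalently, the $k$-subsets of each $(k+1)$-set receive at most two colors.

\begin{proposition}\label{prop:coloring}
We have $\dim\Dr(k,n)\le g(n,k)+\cost(\cK)$.
\end{proposition}
\begin{proof}
Let $L$ be the linear span of a cell. The coordinate functions $\mu\mapsto\mu(X)$ span the dual space $L^*$. Those with $X\in G$ span a subspace $W$ of dimension at most $\cost(\cK)$. Color each $k$-set by the class of its coordinate function in $L^*/W$.

Every triangle $\tau$ has two tight vertices $X$ and $Y$. The equation $\mu(X)+\mu(X^\tau)=\mu(Y)+\mu(Y^\tau)$ holds on the cell, and hence on $L$. Since $X^\tau$ and $Y^\tau$ lie in $G$, the sets $X$ and $Y$ have the same color. So at most $g(n,k)$ colors occur, and they span $L^*/W$.
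\end{proof}

\begin{proposition}\label{prop:colors}
Let $\beta=\frac{24}{7(k+1)}$. Then
\[
g(n,k)\le(1-\beta)\,\alpha(n,k)+\frac{2\beta N}m.
\]
For $k=3$, the same bound holds with $\beta=\frac34$.
\end{proposition}
\begin{proof}
Take a coloring without rainbow triangles. Call a color \emph{major} if it is used on at least half of the $k$-subsets of some $(k+1)$-set, and \emph{minor} otherwise. Let $g_1$ and $g_2$ be the numbers of minor and major colors. Each $(k+1)$-set carries at most two colors, and at least one of them is major. Hence two sets with different minor colors are never adjacent. Choosing one set of each minor color shows that $g_1\le\alpha(n,k)$.

Each link carries at most $m-1$ colors, as observed by Erd\H{o}s, Simonovits, and S\'os \cite{ESS}. Indeed, $m$ edges of different colors in the complete graph on $m$ vertices contain a rainbow cycle. A chord splits a rainbow cycle into two shorter cycles, at least one of which is rainbow. So there would be a rainbow triangle.

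Every color appears in at least $\binom k2$ links. Suppose that a color is major because of the $(k+1)$-set $Y$, and let $P$ consist of those $y\in Y$ for which $Y\setminus\{y\}$ has this color. The color appears in the link of $Y\setminus I$ whenever the $3$-set $I\subseteq Y$ meets $P$. As $|P|\ge|Y|/2$, this gives at least $\frac78\binom{k+1}3=\beta^{-1}\binom k2$ links. For $k=3$, all four sets $I$ meet $P$, which allows $\beta=\frac34$.

Counting pairs of a link and a color appearing in it, we obtain
\[
\binom k2\big(g_1+\beta^{-1}g_2\big)\le(m-1)\binom n{k-2}=\binom k2\frac{2N}m.
\]
Thus $g_1+g_2\le(1-\beta)g_1+2\beta N/m$, and the claim follows since $\beta<1$.
\end{proof}

\subsection{Growing Rank}

\begin{theorem}\label{thm:dimension}
We have $\alpha(n,k)\le\dim\Dr(k,n)\le\big(1+11/k+O((\ell/n)^{1/3})\big)\alpha(n,k)$.
\end{theorem}
\begin{proof}
The lower bound is Example \ref{ex:sparse}. By \eqref{eq:alpha} we have $2N/m\le4\alpha(n,k)$. So Proposition \ref{prop:colors} gives $g(n,k)\le(1+3\beta)\alpha(n,k)$, where $3\beta\le11/k$. Now apply Propositions \ref{prop:coloring} and \ref{prop:anchor}.
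\end{proof}

\subsection{Fixed Rank}
To exceed $\alpha(n,k)$, we allow circuit-hyperplanes to sit inside larger hyperplanes. The cones in the next lemma are spanned by compatible hypersimplex splits, as studied in \cite{HJ,JS}.

\begin{lemma}\label{lem:laminar}
Let $\cA$ be a family of subsets of $[n]$ in which any two members sharing at least $k-1$ elements are nested. For all numbers $t_A\ge0$, the function
\[
\mu(X)=\sum_{A\in\cA,\ X\subseteq A}t_A
\]
lies in $\Dr(k,n)$.
\end{lemma}
\begin{proof}
Consider $O(K;a,b,c,d)$. A member $A$ contributes equally to all three diagonals unless it contains $K$ and exactly two of $a,b,c,d$. In that case it contributes $t_A$ to a single diagonal. If two such members contained different but intersecting pairs from $\{a,b,c,d\}$, they would share $k-1$ elements without being nested. So all these members contribute to the same diagonal, and the other two diagonals have minimal weight.
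\end{proof}

We need two results from design theory. By Keevash's theorem \cite{Keevash,GKLO}, for each $k$ there is a $v>k$ for which a Steiner system $S(k-1,k,v)$ exists. This is a family of $k$-subsets of a $v$-set, called blocks, that covers each $(k-1)$-subset exactly once. It has $b=\frac1k\binom v{k-1}$ blocks. By R\"odl's theorem \cite{Rodl}, for fixed $v$ and $k$ there is a family of $(1-o(1))\binom n{k-1}/\binom v{k-1}$ subsets of $[n]$ of size $v$, no two of which share $k-1$ elements.

\begin{theorem}\label{thm:fixed}
Fix $k\ge3$ and a Steiner system $S(k-1,k,v)$ with $v>k$ and $b$ blocks. Then
\[
1+\frac1b-o(1)\le\frac{\dim\Dr(k,n)}{\alpha(n,k)}\le1+\frac{24}{7(k+1)}+o(1).
\]
Moreover, $(\frac4{21}-o(1))n^2\le\dim\Dr(3,n)\le(\frac7{24}+o(1))n^2$.
\end{theorem}
\begin{proof}
Take a family of $v$-sets from R\"odl's theorem, and place a copy of the Steiner system on each of them. Let $\cA$ consist of the $v$-sets and all the blocks. Then $\cA$ satisfies the hypothesis of Lemma \ref{lem:laminar}, and
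\[
|\cA|=(1-o(1))\,\frac{b+1}{bk}\binom n{k-1}\ge\Big(1+\frac1b-o(1)\Big)\alpha(n,k)
\]
by \eqref{eq:binomials} and \eqref{eq:alpha}. The linear map $(t_A)\mapsto\mu$ is injective. Indeed, each $v$-set $A$ contains a $k$-set that lies in no other member of $\cA$, and the value of $\mu$ there is $t_A$. The values of $\mu$ on the blocks then give the remaining coefficients. Hence $\Dr(k,n)$ contains a cone of dimension $|\cA|$.

For fixed $k$ we have $N/m\sim\alpha(n,k)$. So Propositions \ref{prop:anchor}, \ref{prop:coloring}, and \ref{prop:colors} bound the ratio by $1+\beta+o(1)$. For $k=3$, use $\beta=\frac34$, the Fano plane with $b=7$, and $\alpha(n,3)\sim n^2/6$.
\end{proof}

\begin{example}
Place a Fano plane on each of the $56$ lines of the affine plane of order $7$. This gives $\dim\Dr(3,49)\ge56\cdot8=448$. The largest sparse paving cell has dimension $49+\alpha(49,3)=441$.
\end{example}

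\begin{remark}
The number $g(n,k)$ is an anti-Ramsey number in the sense of \cite{ESS}. We recall that the case $k=3$ has been studied in that setting, with asymptotic bounds $\frac4{21}n^2$ and $\frac5{21}n^2$. We do not have a verified reference, and we do not use these bounds. By Proposition \ref{prop:coloring}, any asymptotic upper bound for $g(n,3)$ carries over to $\dim\Dr(3,n)$.
\end{remark}

\section{The Number of Cells}

In this section we prove Theorems \ref{thm:C} and \ref{thm:D}. We first use \eqref{eq:lower} to recover $\mu$ from few parameters, except on a nearly stable set $R$. The values on $R$ are then the unknowns of a system as in Section \ref{sec:systems}.

\subsection{Nearly Stable Sets}
Call $R\subseteq\binom{[n]}k$ \emph{sparse} if each of its members has at most $\ell^{14}$ neighbors in $R$. The next lemma adapts the Kleitman--Winston argument as it is used in \cite{BPP}.

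\begin{lemma}\label{lem:sparse}
Let $k\ge\ell^{18}$. Every sparse set has at most $(1+o(1))N/(m-1)$ elements, and there are at most $2^{(1+o(1))N/(m-1)}$ sparse sets.
\end{lemma}
\begin{proof}
For a nonempty $A\subseteq\binom{[n]}k$ and a $(k-1)$-set $I$, let $a_I$ be the number of members of $A$ containing $I$. Then $\sum_Ia_I=k|A|$, and $\sum_Ia_I(a_I-1)$ is the degree sum of the graph induced on $A$. By the Cauchy--Schwarz inequality and \eqref{eq:binomials}, this graph has average degree at least
\begin{equation}\label{eq:degree}
k\Big(\frac{(m-1)|A|}N-1\Big).
\end{equation}
As $\ell^{14}=o(k)$, the first claim follows.

Let $R$ be sparse, and start with $A=\binom{[n]}k$. While $|A|>(1+1/\ell)N/(m-1)$, take the first vertex $X$ of maximal degree in $A$, with respect to a fixed order. If $X\notin R$, delete $X$ from $A$. If $X\in R$, \emph{select} $X$ and delete it from $A$ together with its neighbors.

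By \eqref{eq:degree}, each selection deletes at least a fraction $k(m-1)/(2\ell N)$ of $A$. The number of selections is therefore at most
\[
f=\Big\lceil\frac{2\ell N\ln n}{k(m-1)}\Big\rceil.
\]
The set of selected vertices determines the whole run, and hence the final set $A$. So $R$ is determined by the selected vertices, by their at most $\ell^{14}f$ neighbors in $R$, and by a subset of the final $A$. By Lemma \ref{lem:signs}, the first two can be chosen in $2^{O(\ell^{15}f)}$ ways, and $\ell^{15}f=O(\ell^{17}N/(kn))=o(N/n)$.
\end{proof}

\subsection{Recovering Heights from a Seed}
Fix a cell. For $F\subseteq\binom{[n]}k$, let $F^+$ be obtained from $F$ by adding every set that is tight in a triangle whose other two vertices lie in $F$.

\begin{definition}
A \emph{seed} is a pair $(\cK',Q)$, where $\cK'\supseteq\cK$ is a family of $(k-2)$-sets and $Q$ is a family of $k$-sets. Its \emph{size} is $\cost(\cK')+|Q|$. With respect to a given cell, it \emph{reaches} the members of $F^{++}$, where $F=G(\cK')\cup Q$.
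\end{definition}

\begin{lemma}\label{lem:linear}
Let $d\ge N/n^2$ be an integer. There is a list of $2^{O(d\ell)}$ linear maps $\Lambda\colon\R^d\to\R^{\binom{[n]}k}$ with the following property. For every $\mu\in\Dr(k,n)$ and every seed of size at most $d$, there are a map $\Lambda$ in the list and a point $t\in\R^d$ such that $\Lambda(t)$ agrees with $\mu$ on all sets reached by the seed.
\end{lemma}
\begin{proof}
Record the seed and the trees of $\mu$ on the links of the members of $\cK'$. By Lemma \ref{lem:signs} and the bound $(4m)^m$ on the number of trees, there are $2^{O(d\ell)}$ possibilities. These data determine a subspace $V\subseteq\R^F$ of dimension at most $d$ that contains $\mu|_F$.

Let $\lambda_0$ equal $\mu$ on $F$ and $-\infty$ elsewhere. For $i=0,1$, let $\lambda_{i+1}(X)$ be the maximum of $\lambda_i(X)$ and the numbers
\[
\min\{\lambda_i(Y)+\mu(Y^\tau),\ \lambda_i(Z)+\mu(Z^\tau)\}-\mu(X^\tau),
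\]
taken over all triangles $\tau=\{X,Y,Z\}$. Since $G\subseteq F$, this uses only $\mu|_F$. By \eqref{eq:lower} and induction, we have $\lambda_i\le\mu$ everywhere, with equality on $F^+$ for $i=1$ and on $F^{++}$ for $i=2$.

Which values $\lambda_i(X)$ are finite depends only on $F$. Suppose that the finite values of $\lambda_i$ are given by known linear forms on $V$, as is the case for $i=0$. Then each finite $\lambda_{i+1}(X)$ is a maximum of minima of at most $n^3$ known forms. Record the signs of their pairwise differences at $\mu|_F$, for all $X$. There are at most $S(n^6N,d)$ possibilities, and the record determines linear forms giving the finite values of $\lambda_{i+1}$.

After two such steps, let $\Lambda$ consist of the forms giving $\lambda_2$, with the zero form in place of $-\infty$, composed with a linear surjection $\R^d\to V$.
\end{proof}

\begin{lemma}\label{lem:first}
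Let $k\ge4$ and $0<p\le1$. For every cell there is a family $\cK'\supseteq\cK$ such that $\cost(\cK')\le\cost(\cK)+144pN/n$ and at most $48N/(p^2n)$ sets lie outside $G(\cK')^+$.
\end{lemma}
\begin{proof}
Take $\cK'=\cK\cup\cK_p$, with $\cK_p$ as in Lemma \ref{lem:random}. Let $R_0$ be the complement of $G(\cK')^+$.

Write a $(k-1)$-set as $Kx$. On $[n]\setminus Kx$, draw an arc $y\to z$ if $Kxy$ is tight in the triangle $\{Kxy,Kxz,Kyz\}$. This digraph does not depend on $\cK_p$. At most one vertex of a triangle is not tight, so any two elements are joined by at least one arc. Any $i$ elements therefore span at least $\binom i2$ arcs, and the $i$-th smallest outdegree is at least $(i-1)/2$.

If $y\to z$ and both $E_{xz}$ and $E_{yz}$ occur, then $Kxy\notin R_0$. So if $y$ has outdegree $j$, the probability that $Kxy\in R_0$ is at most $(1-p^2/4)^j$. The expected number of members of $R_0$ containing $Kx$ is thus at most
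\[
\sum_{i\ge0}(1-p^2/4)^{i/2}\le\sum_{i\ge0}(1-p^2/8)^i=\frac8{p^2}.
\]
By \eqref{eq:binomials}, the expectation of $|R_0|$ is at most $16N/(p^2n)$. By Markov's inequality, with positive probability neither $|R_0|$ nor $\cost(\cK_p)$ exceeds three times its expectation.
\end{proof}

\begin{proposition}\label{prop:seed}
Let $k\ge\ell^{18}$. For every cell there are a sparse set $R$ and a seed of size $O(N/(n\ell^2))$ that reaches all sets outside $R$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:first} with $p=\ell^{-2}$. The resulting family $\cK'$ has cost $O(N/(n\ell^2))$, and the complement $R_0$ of $G(\cK')^+$ has at most $48\ell^4N/n$ elements. Put $D=\ell^7$.

Suppose we are given at most $n|R_0|$ subsets of $R_0$, each of size at least $D$. Then some set of size at most $3|R_0|\ln n/D$ meets all of them. To see this, choose each element with probability $2\ln n/D$, and add one element from each subset that was missed. A given subset is missed with probability at most $n^{-2}$, which gives the bound in expectation. We use this observation twice.

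First, consider the $(k+1)$-sets all of whose $k$-subsets lie in $R_0$. Choose $Q_1\subseteq R_0$ containing a $k$-subset of each of them, and put $R_1=R_0\setminus Q_1$. Any two adjacent sets $X,Y\in R_1$ now lie in a triangle $\{X,Y,Z\}$ with $Z\notin R_1$. Draw an arc $X\to Y$ if $X$ is tight in such a triangle. Every edge inside $R_1$ receives at least one arc.

Second, choose $Q_2\subseteq R_1$ containing an outneighbor of every vertex of outdegree at least $D$. Let $R_2$ be the set of vertices in $R_1$ of outdegree less than $D$. It spans at most $D|R_2|$ edges. So the set $Q_3$ of its members with more than $D^2$ neighbors in $R_2$ has size at most $2|R_0|/D$. The set $R=R_2\setminus Q_3$ is sparse.

Put $Q=Q_1\cup Q_2\cup Q_3$ and $F=G(\cK')\cup Q$. Then $|Q|=O(|R_0|\ell/D)=O(N/(n\ell^2))$. All sets outside $R_1$ lie in $F^+$. A set $X\in R_1\setminus R_2$ is tight in a triangle $\{X,Y,Z\}$ with $Y\in Q_2$ and $Z\notin R_1$, so it lies in $F^{++}$. Finally, $Q_3\subseteq F$. Hence the seed $(\cK',Q)$ reaches all sets outside $R$.
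\end{proof}

\subsection{The Upper Bound}
Given $R$, call an octahedron \emph{simple} if one of its diagonals is disjoint from $R$ and no diagonal is contained in $R$.

\begin{lemma}\label{lem:simple}
Let $k\ge\ell^{18}$, and let $R$ be sparse. A cell is determined by its types on the simple octahedra.
\end{lemma}
\begin{proof}
Every clique of $J(n,k)$ contains at most $\ell^{14}+1$ members of $R$, and we have $4(\ell^{14}+1)<k-2\le n-k-2$.

Consider $O(K;a,b,c,d)$. The $k$-sets containing a fixed $(k-1)$-set form a clique. So there is an $s\notin Kabcd$ such that none of $Ksa$, $Ksb$, $Ksc$, $Ksd$ lies in $R$. By Lemma \ref{lem:five}, it suffices to determine the type on $O(K;s,x,y,z)$ for distinct $x,y,z\in\{a,b,c,d\}$.

Put $U=Ksxyz$. The function $P\mapsto\mu(U\setminus P)$ on the pairs $P\subseteq U$ lies in $\Dr(2,k+2)$. Its quadruples correspond to octahedra of $\Delta_{n,k}$, and $\{s,x,y,z\}$ corresponds to $O(K;s,x,y,z)$. The $k$-subsets of a fixed $(k+1)$-set form a clique. So there is a $w\in K$ such that $U\setminus\{w,e\}\notin R$ for all $e\in\{s,x,y,z\}$.

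Among the pairs $P\subseteq\{w,s,x,y,z\}$, only $\{s,x\}$, $\{s,y\}$, and $\{s,z\}$ can now satisfy $U\setminus P\in R$. A quadruple containing $w$ contains at most two of these pairs, and they lie on different diagonals. So the four corresponding octahedra are simple. By Lemma \ref{lem:five}, their types determine the type on $\{s,x,y,z\}$.
\end{proof}

\begin{theorem}\label{thm:count}
We have $\log\#\Dr(k,n)=O(N\ell/n)$. If $k\ge\ell^{18}$, then
\[
\frac Nn\le\log\#\Dr(k,n)\le(5+o(1))\,\frac N{m-1}.
\]
\end{theorem}
\begin{proof}
There are at most $M=n^4N$ octahedra. Choose one point $\mu$ in each cell.

For $k=3$, a cell is determined by the trees on its $n$ links, which gives the first bound. For $k\ge4$, apply Lemma \ref{lem:first} with $p=1$, and let $Q$ be the complement of $G(\cK')^+$. This seed has size at most some $d=O(N/n)$, and it reaches every set. So $\mu=\Lambda(t)$ for one of the maps in Lemma \ref{lem:linear}. For each $\Lambda$ there are at most $S(3M,d)$ possible lists of types. The first bound now follows from Lemma \ref{lem:signs}.

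Let $k\ge\ell^{18}$. The lower bound is Example \ref{ex:sparse}. For the upper bound, take an integer $d$ of order $N/(n\ell^2)$ that bounds the size of the seeds in Proposition \ref{prop:seed}. That proposition and Lemma \ref{lem:linear} assign to each cell a sparse set $R$ and a map $\Lambda$ such that $\mu$ agrees with some $\Lambda(t)$ outside $R$. Since $d\ell=o(N/n)$, Lemma \ref{lem:sparse} shows that there are at most $2^{(1+o(1))N/(m-1)}$ pairs $(R,\Lambda)$.

Fix such a pair, and put $u=|R|\le(1+o(1))N/(m-1)$. Regard $t$ as the vector of parameters and the values of $\mu$ on $R$ as unknowns. The three diagonal weights of a simple octahedron then form a relation in the sense of Section \ref{sec:systems}, with $f_3$ coming from a diagonal disjoint from $R$. By Lemma \ref{lem:simple}, different cells assigned to $(R,\Lambda)$ give solutions with different patterns. So there are at most $T_M(d,u)$ such cells.

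Apply Theorem \ref{thm:halving} with $h=n^6$ a total of $j=\lceil2\log\ell\rceil$ times. Each step adds at most $2N/n^2$ parameters, so there are never more than $2d$. At the end, at most $u/\ell^2=O(d)$ unknowns remain. By \eqref{eq:trivial} and Lemma \ref{lem:signs},
\[
\log T_M(d,u)\le2\Big(u+\frac u2+\frac u4+\cdots\Big)+O\big((j+1)d\ell\big)=4u+o(N/n).
\]
Adding the logarithm of the number of pairs $(R,\Lambda)$ completes the proof.
\end{proof}

\begin{remark}
Like the bounds in \cite{Pendavingh}, our upper bounds hold for the Dressian of every matroid of rank $k$ on $[n]$. Let $\nu$ be a valuation on its bases, let $c>\max\nu-\min\nu$, and put
\[
\mu(X)=\min_B\big(\nu(B)+c\,|X\setminus B|\big).
\]
This is the function induced from $\nu$ through the complete bipartite graph on two copies of $[n]$, with weight $0$ between equal elements and weight $c$ otherwise. Such induction preserves valuated matroids \cite[Section 5.2]{Murota}, so $\mu\in\Dr(k,n)$. Moreover, $\mu$ extends $\nu$. Hence the Dressian of the matroid lies in a coordinate projection of $\Dr(k,n)$. The cell of $\nu$ is determined by its types on the octahedra consisting of six bases, and therefore by the cell of $\mu$.
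\end{remark}

\subsection{Cells That Are Not Sparse Paving}
Two members of a stable set can be raised or left alone in four ways. We now construct valuations in which two sets together offer five choices.

\begin{theorem}\label{thm:more}
If $k\le n/200$, then $\log\#\Dr(k,n)\ge1.009\,N/n$. If also $k\ge\ell^{18}$ and $n$ is large, then $\#\Dr(k,n)\ge s(n,k)^{1.003}$.
\end{theorem}
\begin{proof}
Since $2k/n\le0.01$, there is an integer $h$ such that $\theta=2hk/n$ lies in $[0.11,0.12]$. Choose $h$ disjoint $2$-subsets of $[n]$. We call them \emph{couples}, and we call their elements \emph{coupled}. Choose $w\colon[n]\to\Z/n\Z$ so that two distinct elements have the same image exactly when they form a couple.

For $\gamma\in\Z/n\Z$, let $\cA$ be the family of $k$-sets $X$ that contain at most one coupled element and satisfy $\sum_{x\in X}w(x)=\gamma$. A member containing a coupled element has a \emph{twin} in $\cA$, obtained by replacing that element with its partner. Two members of $\cA$ are adjacent only if they are twins.

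Let $\delta$ be zero outside $\cA$. On each member without a coupled element, let $\delta$ be $0$ or $1$. On each pair of twins, let its two values be one of
\begin{equation}\label{eq:five}
(0,0),\quad(\tfrac12,\tfrac12),\quad(1,1),\quad(2,1),\quad(1,2).
\end{equation}
Let $\mu(X)$ be $\delta(X)$ plus the number of couples contained in $X$.

We check that $\mu\in\Dr(k,n)$. Up to a constant common to all three diagonals of $O(K;a,b,c,d)$, the weight of $\{Kab,Kcd\}$ is $\delta(Kab)+\delta(Kcd)$ plus the number of couples among $\{a,b\}$ and $\{c,d\}$. If $\{a,b,c,d\}$ contains no couple, then the members of $\cA$ in the octahedron lie on one diagonal, and the other two diagonals are minimal.

So suppose that $\{a,b\}$ is a couple. If none of $Kac$, $Kbc$, $Kad$, $Kbd$ lies in $\cA$, then the two diagonals formed by these sets are minimal. Otherwise we may assume that the twins $Kac$ and $Kbc$ lie in $\cA$. Then $c$ is not coupled, and no other vertex of the octahedron lies in $\cA$. Up to the common constant, the three weights are
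\begin{equation}\label{eq:weights}
\delta(Kac),\quad\delta(Kbc),\quad1,
\end{equation}
and for each choice in \eqref{eq:five} their minimum is attained at least twice.

Next we show that the cell of $\mu$ determines $\delta$. Given $X\in\cA$, choose uncoupled elements $x,y\in X$ and $x',y'\notin X$ with $w(x)+w(y)\ne w(x')+w(y')$. Then $X$ is the only member of $\cA$ in $O(X\setminus\{x,y\};x,y,x',y')$, and the type on this octahedron tells us whether $\delta(X)>0$. The four nonzero choices in \eqref{eq:five} give four different types in \eqref{eq:weights}.

Let $J$ be the number of coupled elements in a uniformly random $k$-set. Averaging over $\gamma$ and using $\frac12\log5>1.16$, we find
\[
\log\#\Dr(k,n)\ge\frac Nn\big(\Pr[J=0]+1.16\Pr[J=1]\big).
\]
The expectation of $J$ is $\theta$, and that of $J(J-1)$ is at most $\theta^2$. Hence $\Pr[J\ge2]\le\theta^2/2$ and $\Pr[J=1]\ge\theta-\theta^2$. The expression in parentheses is therefore at least $1+0.16\,\theta-0.66\,\theta^2\ge1.009$.

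Finally, stable sets are sparse. If $k\ge\ell^{18}$, Lemma \ref{lem:sparse} thus gives $\log s(n,k)\le(\frac{200}{199}+o(1))N/n$. The second claim follows from $1.009\cdot\frac{199}{200}>1.003$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP} N.~Bansal, R.~Pendavingh, and J.~van der Pol, \emph{On the number of matroids}, Combinatorica \textbf{35} (2015), 253--277.

\bibitem{BEZ} M.~Brandt, C.~Eur, and L.~Zhang, \emph{Tropical flag varieties}, Adv. Math. \textbf{384} (2021), 107695.

\bibitem{DW} A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992), 214--250.

\bibitem{Dukes} P.~Dukes, \emph{Generalized laminar families and certain forbidden matrices}, Order \textbf{32} (2015), 401--408.

\bibitem{ESS} P.~Erd\H{o}s, M.~Simonovits, and V.~T.~S\'os, \emph{Anti-Ramsey theorems}, Infinite and finite sets (Keszthely, 1973), North-Holland, 1975, 633--643.

\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023).

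\bibitem{GS} R.~L.~Graham and N.~J.~A.~Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{GKL} A.~Gross, K.~K\"uhn, and D.~Luber, \emph{Minuscule Coxeter Dressians}, arXiv:2512.09703.

\bibitem{HJJS} S.~Herrmann, A.~Jensen, M.~Joswig, and B.~Sturmfels, \emph{How to draw tropical planes}, Electron. J. Combin. \textbf{16} (2009), no.~2, R6.

\bibitem{HJ} S.~Herrmann and M.~Joswig, \emph{Splitting polytopes}, M\"unster J. Math. \textbf{1} (2008), 109--141.

\bibitem{JS} M.~Joswig and B.~Schr\"oter, \emph{Matroids from hypersimplex splits}, J. Combin. Theory Ser. A \textbf{151} (2017), 254--284.

\bibitem{Keevash} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{Murota} K.~Murota, \emph{Matrices and matroids for systems analysis}, Springer, 2000.

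\bibitem{OPS} J.~A.~Olarte, M.~Panizzut, and B.~Schr\"oter, \emph{On local Dressians of matroids}, Algebraic and geometric combinatorics on lattice polytopes, World Scientific, 2019, 309--329.

\bibitem{Pendavingh} R.~Pendavingh, \emph{Bounds on the number of cells and the dimension of the Dressian}, arXiv:2408.09466.

\bibitem{PP} R.~Pendavingh and J.~van der Pol, \emph{On the number of matroids compared to the number of sparse paving matroids}, Electron. J. Combin. \textbf{22} (2015), no.~2, P2.51.

\bibitem{Rodl} V.~R\"odl, \emph{On a packing and covering problem}, European J. Combin. \textbf{6} (1985), 69--78.

\bibitem{Speyer} D.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. \textbf{22} (2008), 1527--1558.

\bibitem{SS} D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. \textbf{4} (2004), 389--411.

\end{thebibliography}

\end{document}
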